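# A short proof of Stanley's inequality for cogeneric monomial ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okazaki and Yanagawa proved that $\operatorname{sdepth} S/I\ge \operatorname{depth} S/I$ for every cogeneric monomial ideal $I$. We give a short, self-contained proof. A greedy rule produces the Stanley decomposition, and one explicit Koszul cycle compares it with the depth. The proof also covers ideals that are cogeneric in the wider sense of Miller, Sturmfels and Yanagawa, a case that Okazaki and Yanagawa left open.

## 1. Introduction

Let $S=K[x_1,\dots,x_n]$, where $K$ is any field, and let $I$ be a nonzero proper monomial ideal. Write $\mathbb N=\{0,1,2,\dots\}$ and $[n]=\{1,\dots,n\}$, and let $e_1,\dots,e_n$ be the unit vectors. For $v\in\mathbb N^n$ and $Z\subseteq[n]$, we call
$$v+\mathbb N^Z=v+\sum_{j\in Z}\mathbb N e_j$$
a *cone* of dimension $|Z|$. It is the set of exponents of the monomials in $x^vK[x_j:j\in Z]$.

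A *Stanley decomposition* of $I$ is a partition of the exponents of the monomials in $I$ into finitely many cones. A Stanley decomposition of $S/I$ is such a partition for the monomials outside $I$. The *Stanley depth*, written $\operatorname{sdepth}$, is the largest $d$ for which some Stanley decomposition has all its cones of dimension at least $d$. Stanley [St] conjectured that $\operatorname{sdepth}\ge\operatorname{depth}$. Duval, Goeckner, Klivans and Martin [DGKM] showed that this can fail for $S/I$.

The ideal $I$ is uniquely an irredundant intersection of ideals generated by powers of variables, called its *irreducible components*. We use the following definition from [MSY, §1].

**Definition.** The ideal $I$ is *cogeneric* if, whenever two distinct irreducible components $Q,Q'$ share a minimal monomial generator, there is an irreducible component $Q''\subseteq Q+Q'$ that shares no minimal monomial generator with $Q+Q'$.

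Sturmfels's original definition [Stu] requires that no two components share a minimal monomial generator. Such ideals satisfy the condition above vacuously.

**Theorem.** *If $I$ is cogeneric, then*
$$\operatorname{sdepth} S/I\ \ge\ \operatorname{depth} S/I
\qquad\text{and}\qquad
\operatorname{sdepth} I\ \ge\ \operatorname{depth} I .$$

### Previous results

Apel proved Stanley's inequality for generic monomial ideals and their quotients [A1, A2]. He also proved it for $S/I$ when $I$ is cogeneric and $S/I$ is Cohen–Macaulay [A2, Theorem 5].

Okazaki and Yanagawa [OY, Theorem 6.5] removed the Cohen–Macaulay hypothesis for ideals that are cogeneric in Sturmfels's original sense. Theirs is the only proof of this result that I know of. It has three stages:

1. They develop Alexander duality for "quasi Stanley decompositions". Together with Miller's duality between depth and support regularity [M], this turns the problem into one about generic ideals.
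2. They shift exponents with a "sliding" functor and run an induction on modified skeletons.
3. They apply Apel's theorem in the Cohen–Macaulay case.

They note that this argument does not cover the definition of [MSY], and record that case as open [OY, Remark 6.3(2)].

### What is new

The proof below needs none of these three stages. Apart from irreducible decomposition, it uses only the Koszul resolution of an ideal generated by variables and the Auslander–Buchsbaum formula. It constructs the decomposition explicitly and settles the case left open in [OY]. The inequality for $I$ itself comes out along the way.

The idea is to lower the exponents of a monomial of $I$ one at a time. When an irreducible component stops the descent, we freeze the later variables that occur in that component. This partitions the exponents of $I$ into cones, each with at most $\operatorname{pd} I$ frozen variables. The cones for $S/I$ lie underneath cones of this kind, and have one dimension less.

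Treating one variable at a time goes back to Janet [J]. Splitting the variables according to a component of $I$ appears in [HPV, SF]. Lemma 2 is an instance of the standard computation of multigraded Koszul homology [MS, Chapter 1], and is closely related to the description of depth by the co-Scarf complex in [MSY, §4]. We prove it directly.

## 2. A lower bound for projective dimension

Write the irredundant irreducible decomposition as
$$I=\bigcap_{a\in A}Q_a,\qquad Q_a=(x_j^{a_j}: a_j<\infty),\qquad A\subseteq\{1,2,\dots,\infty\}^n .$$
Thus $a_j=\infty$ means that $x_j$ does not occur among the generators of $Q_a$. Write $u\le a$ if $u_j\le a_j$ for all $j$, and $u\ll a$ if $u_j<a_j$ for all $j$. The set $U=\{u\in\mathbb N^n:x^u\in I\}$ is closed upwards, and for $u\in\mathbb N^n$,
$$u\notin U\iff u\ll a\ \text{ for some }a\in A. \tag{1}$$

For $b\in U$ and $a\in A$ with $a\ge b$, define the *contact set*
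$$C(a,b)=\{j: a_j=b_j\}.$$
It is nonempty by (1). Cogenericity enters the proof only through the next lemma.

**Lemma 1.** *Let $b\in U$. If $a,a'\in A$ are distinct and $a,a'\ge b$, then $C(a,b)\cap C(a',b)=\emptyset$.*

*Proof.* Otherwise $Q_a$ and $Q_{a'}$ share a minimal generator. So some $c\in A$ has $Q_c\subseteq Q_a+Q_{a'}$, with no minimal generator in common with this sum. This says that $c_j>\min(a_j,a'_j)\ge b_j$ whenever $c_j$ is finite. Hence $b\ll c$, contradicting (1). ∎

**Lemma 2.** *For every $b\in U$,*
$$\operatorname{pd} I\ \ge \sum_{a\in A,\ a\ge b}\bigl(|C(a,b)|-1\bigr).$$

*Proof.* Let $C_1,\dots,C_q$ be the contact sets in the sum, and let $V$ be their union. We may assume $q\ge1$. By Lemma 1 the sum equals $p=|V|-q$. For $\sigma\subseteq V$ put $x_\sigma=\prod_{j\in\sigma}x_j$. This divides $x^b$, since $b_j\geq 1$ for $j\in V$. By (1),
$$x^b/x_\sigma\in I\iff \sigma\text{ contains none of }C_1,\dots,C_q .$$

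Let $\mathcal K$ be the Koszul resolution of $S/(x_j:j\in V)$. It is the exterior algebra over $S$ on symbols $\xi_j$ of degree $e_j$, for $j\in V$, with $\partial\xi_j=x_j$. The degree $b$ part of the subcomplex $I\otimes_S\mathcal K\subseteq\mathcal K$ has $K$-basis
$$(x^b/x_\sigma)\,\xi_\sigma,\qquad \sigma\subseteq V\text{ containing no }C_i .$$
Every such $\sigma$ has $|\sigma|\le p$, so this part vanishes in homological degree $p+1$.

Now consider the cycle
$$z=(x^b/x_V)\ \partial\xi_{C_1}\wedge\dots\wedge\partial\xi_{C_q}.$$
It is the sum, with signs, of those basis elements for which $\sigma$ omits exactly one element of each $C_i$. So $z$ is a nonzero $p$-cycle of $I\otimes_S\mathcal K$ of degree $b$, and it cannot be a boundary. Hence $\operatorname{Tor}_p^S\bigl(I,S/(x_j:j\in V)\bigr)\ne0$, and $\operatorname{pd}I\ge p$. ∎

## 3. Lowering and freezing

Fix an integer $L$ larger than every finite entry of every $a\in A$. For $t\in[n]$ put
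$$U_t=\{u\in U: u_j=L\text{ for all }j<t\}.$$
In particular, $U_1=U$.

**Proposition 3.** *The set $U_t$ is a finite disjoint union of cones $v+\mathbb N^Z$, each satisfying*
$$v\le(L,\dots,L),\qquad t\in Z\subseteq\{t,\dots,n\},\qquad |\{t,\dots,n\}\setminus Z|\le\operatorname{pd}I .$$

*Proof.* Given $u\in U_t$, start with $y=u$ and with no index frozen. Consider $k=t,\dots,n$ in turn. If $k$ is frozen, skip it. Otherwise do the following.

* **Lower.** Decrease $y_k$ as far as possible while keeping $y\in U$.
* **Freeze.** If now $y_k>0$, then $y-e_k\ll a$ for some $a\in A$, by (1). Any such $a$ satisfies $a\ge y$ and $C(a,y)=\{k\}$, so it is unique by Lemma 1. Call it $a^k$, and freeze every $j>k$ with $a^k_j<\infty$.

Let $v$ be the final value of $y$, let $W$ be the final set of frozen indices, and put $Z=\{t,\dots,n\}\setminus W$. We call $(v,Z)$ the *output* of $u$. By construction,
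$$t\in Z\qquad\text{and}\qquad u\in v+\mathbb N^Z\subseteq U_t .$$
Let $B=\{k\in Z:v_k>0\}$, the set of $k$ for which $a^k$ was defined. The steps after step $k$ only lower later coordinates, so
$$a^k_k=v_k\quad\text{and}\quad a^k_j>v_j\ \text{ for }j\ne k\qquad(k\in B). \tag{2}$$

*Step 1: every $u'\in v+\mathbb N^Z$ has output $(v,Z)$.* We show by induction on $k$ that, before step $k$, the runs on $u$ and $u'$ have the same frozen indices and the same first $k-1$ coordinates $v_1,\dots,v_{k-1}$. This holds for $k=t$. If $k$ is frozen, both runs skip it, and $u'_k=v_k$.

Suppose instead that $k\in Z$, and put
$$y=(v_1,\dots,v_k,u_{k+1},\dots,u_n),\qquad y'=(v_1,\dots,v_k,u'_{k+1},\dots,u'_n).$$
Since $y'\ge v$, we have $y'\in U$. So the run on $u'$ can lower its $k$th coordinate to $v_k$. If $v_k=0$, both runs stop there and freeze nothing.

If $v_k>0$, then $y-e_k\ll a^k$. The points $y$ and $y'$ differ only at indices $j>k$ in $Z$, and at these indices $a^k_j=\infty$ by the freezing rule. Hence $y'-e_k\ll a^k$ too. So the run on $u'$ also stops at $v_k$, finds the same $a^k$, and freezes the same indices. This completes the induction.

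The cones $v+\mathbb N^Z$ are therefore exactly the fibres of the output map, so they partition $U_t$.

*Step 2: there are finitely many cones.* If $j<t$, then $v_j=L$. If $j\in Z\setminus B$, then $v_j=0$. If $j\in B\cup W$, then $a^k_j$ is finite for some $k\in B$, and (2) gives $v_j<L$. Thus $v\le(L,\dots,L)$.

*Step 3: $|W|\le\operatorname{pd}I$.* Define
$$b_j=\min_{k\in B}a^k_j\quad(j\in W),\qquad\qquad b_j=v_j\quad(j\notin W).$$
These numbers are finite by the freezing rule. By (2) we have $b\ge v$, so $b\in U$. Again by (2), each $k\in B$ satisfies
$$a^k\ge b\qquad\text{and}\qquad C(a^k,b)\setminus W=\{k\}.$$
In particular, the $a^k$ are distinct. By the choice of $b$, every $j\in W$ lies in some $C(a^k,b)$. All terms of the sum in Lemma 2 are nonnegative, so
$$\operatorname{pd}I\ \ge\ \sum_{k\in B}\bigl(|C(a^k,b)|-1\bigr)\ =\ \sum_{k\in B}|C(a^k,b)\cap W|\ \ge\ |W| .$$
This proves the proposition. ∎

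## 4. Proof of the Theorem

By the Auslander–Buchsbaum formula,
$$\operatorname{depth}I=n-\operatorname{pd}I,\qquad \operatorname{depth}S/I=n-1-\operatorname{pd}I .$$
So Proposition 3 with $t=1$ gives $\operatorname{sdepth}I\ge\operatorname{depth}I$.

We turn to $S/I$. For $u\in\mathbb N^n$ and $0\le t\le n$, put
$$u^{(t)}=(L,\dots,L,u_{t+1},\dots,u_n).$$
Replacing a coordinate of a point of $U$ by $L$ keeps it in $U$. This follows from (1), because $L<a_j$ forces $a_j=\infty$. In particular, $u^{(n)}=(L,\dots,L)\in U$. Hence $\mathbb N^n\setminus U$ is the disjoint union of the sets
$$D_t=\{u\in\mathbb N^n: u^{(t-1)}\notin U,\ u^{(t)}\in U\},\qquad t\in[n].$$

Fix $t$, and partition $U_t$ as in Proposition 3. Every cone of this partition is closed under adding $e_t$. So two points of $U_t$ that differ only in coordinate $t$ lie in the same cone. Consequently, if $u^{(t)}$ lies in the cone $v+\mathbb N^Z$, then $u^{(t-1)}\in U$ if and only if $u_t\ge v_t$.

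It follows that $D_t$ is the disjoint union, over the cones $v+\mathbb N^Z$ of this partition, of the sets
$$\{u: u^{(t)}\in v+\mathbb N^Z,\ u_t<v_t\}
=\bigsqcup_{0\le i<v_t}\Bigl((0,\dots,0,i,v_{t+1},\dots,v_n)+\mathbb N^{[t-1]\cup(Z\setminus\{t\})}\Bigr).$$
Each cone on the right has dimension
$$n-1-|\{t,\dots,n\}\setminus Z|\ \ge\ n-1-\operatorname{pd}I\ =\ \operatorname{depth}S/I .$$
These finitely many cones, for $t=1,\dots,n$, form a Stanley decomposition of $S/I$. Hence $\operatorname{sdepth}S/I\ge\operatorname{depth}S/I$. ∎

**Example.** Let $I=(x_1,x_2)\cap(x_3,x_4)\subset K[x_1,\dots,x_4]$, whose quotient is not Cohen–Macaulay. For $t=1$ the rule gives
$$I=x_1x_3K[x_1,x_3]\ \oplus\ x_1x_4K[x_1,x_3,x_4]\ \oplus\ x_2x_3K[x_1,x_2,x_3]\ \oplus\ x_2x_4S .$$
The first cone has $W=\{2,4\}$ and $b=(1,1,1,1)$. The contact sets at $b$ are $\{1,2\}$ and $\{3,4\}$, which shows that $\operatorname{depth}S/I\le1$.

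The first two cones contribute $x_3K[x_3]$ and $x_4K[x_3,x_4]$ to $S/I$. The only other contribution comes from $t=3$, and we obtain
$$S/I=x_3K[x_3]\ \oplus\ x_4K[x_3,x_4]\ \oplus\ K[x_1,x_2].$$

## References

[A1] J. Apel, *On a conjecture of R. P. Stanley; Part I—Monomial ideals*, J. Algebraic Combin. 17 (2003), 39–56.

[A2] J. Apel, *On a conjecture of R. P. Stanley; Part II—Quotients modulo monomial ideals*, J. Algebraic Combin. 17 (2003), 57–74.

[DGKM] A. M. Duval, B. Goeckner, C. J. Klivans and J. L. Martin, *A non-partitionable Cohen–Macaulay simplicial complex*, Adv. Math. 299 (2016), 381–395.

[HPV] J. Herzog, D. Popescu and M. Vladoiu, *Stanley depth and size of a monomial ideal*, Proc. Amer. Math. Soc. 140 (2012), 493–504.

[J] M. Janet, *Sur les systèmes d'équations aux dérivées partielles*, J. Math. Pures Appl. (8) 3 (1920), 65–151.

[M] E. Miller, *The Alexander duality functors and local duality with monomial support*, J. Algebra 231 (2000), 180–234.

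[MS] E. Miller and B. Sturmfels, *Combinatorial Commutative Algebra*, Graduate Texts in Mathematics 227, Springer, 2005.

[MSY] E. Miller, B. Sturmfels and K. Yanagawa, *Generic and cogeneric monomial ideals*, J. Symbolic Comput. 29 (2000), 691–708; arXiv:math/9812126.

[OY] R. Okazaki and K. Yanagawa, *Alexander duality and Stanley depth of multigraded modules*, J. Algebra 340 (2011), 35–52; arXiv:1003.4008.

[SF] S. A. Seyed Fakhari, *On the Stanley depth and size of monomial ideals*, arXiv:1503.03736.

[St] R. P. Stanley, *Linear Diophantine equations and local cohomology*, Invent. Math. 68 (1982), 175–193.

[Stu] B. Sturmfels, *The co-Scarf resolution*, in: Commutative Algebra, Algebraic Geometry, and Computational Methods (Hanoi, 1996), Springer, 1999, 315–320.
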